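\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting Galois extensions by the determinant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemke Oliver found the asymptotic number of Galois extensions of a number field $k$ with discriminant at most $X$. We give a short proof of his theorem, with the same error terms, that needs no invariant theory, no machine computation, and no classification of finite simple groups. The main tool is a determinant estimate that depends only on the degree and the order of a permutation group. Together with one consequence of the classification, it also shows that $O_{[k:\Q],G}(X^{3/\sqrt{|G|}})$ of these extensions have Galois group $G$.
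\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k\subset\overline{\Q}$ of degree $d$. Write $\cF_k^{\mathrm{Gal}}(X)$ for the set of Galois extensions $K/k$ in $\overline{\Q}$ with $|\Disc K|\le X$, and $\cF_k^{\mathrm{nc}}(X)$ for the set of all extensions whose normal closure over $k$ lies in $\cF_k^{\mathrm{Gal}}(X)$. The degree of $K$ is unrestricted. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Lemke Oliver {\cite[Theorems 1.1 and 1.2]{LO24}}]\label{thm:main}
Let $\cF_k(X)$ be either $\cF_k^{\mathrm{Gal}}(X)$ or $\cF_k^{\mathrm{nc}}(X)$, and put $\delta_k=\min\{\frac12,\frac{2}{d+1}\}$. For $X\ge1$ and $\epsilon>0$,
\begin{equation}\label{eq:main}
\#\cF_k(X)=\frac{\operatorname{Res}_{s=1}\zeta_k(s)}{2^{r_2(k)}\zeta_k(2)|\Disc k|^2}\,X+O_{k,\epsilon}(X^{1-\delta_k+\epsilon}).
\end{equation}
There are a computable quadratic polynomial $P_2$ and a constant $c>0$, the same for both families, such that for $X\ge3$,
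\begin{equation}\label{eq:mainQ}
\#\cF_\Q(X)=\frac{6}{\pi^2}X+P_2(\log X)X^{1/2}+O\big(X^{1/2}e^{-c(\log X)^{3/5}(\log\log X)^{-1/5}}\big).
\end{equation}
\end{theorem}

The main terms come from known counts of extensions of degree at most $4$. The difficulty is to control all other groups at once. Let $\cF_k(X;G)$ consist of the fields in $\cF_k^{\mathrm{Gal}}(X)$ with Galois group isomorphic to $G$. Ellenberg and Venkatesh \cite{EV} bounded its size by $O_{k,G,\epsilon}(X^{3/8+\epsilon})$ for $|G|\ge5$. Lemke Oliver obtained an exponent $O(|G|^{-1/2})$ with constants explicit in $G$. We recover his bounds in a slightly stronger form.

\begin{theorem}\label{thm:bound}
For every finite group $G$, of order $n$, and every $X\ge1$,
\[
\#\cF_k(X;G)\le(2dn^2)^{17d\sqrt n}\,X^{6/\sqrt n}
\qquad\text{and}\qquad
\#\cF_k(X;G)\ll_{d,n}X^{3/\sqrt n}.
\]
\end{theorem}

The first inequality implies \cite[Theorem 1.3]{LO24}. The second implies \cite[Theorems 1.4 and 1.5]{LO24}, which have $3.913\ldots$ and $3.045\ldots$ in place of $3$. The proof of Theorem~\ref{thm:bound} uses the classification of finite simple groups once, in Lemma~\ref{lem:index}. It was expected in \cite{LO24} that every proof of Theorem~\ref{thm:main} would need the classification. The following substitute shows that it can be avoided.

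\begin{theorem}\label{thm:nocfsg}
For fixed $d$ and $n\to\infty$ we have, uniformly in $X\ge1$,
\[
\sum_{|G|=n}\#\cF_k(X;G)\le e^{o(n)}X^{O((\log n)^{-3/2})},
\]
the sum being over isomorphism classes. The proof uses neither the classification nor the Feit--Thompson theorem.
\end{theorem}

As in \cite{EV,LO24}, we remove one minimal normal subgroup $N$ at a time. For abelian $N$ we condense the case analysis of \cite[\S3]{LO24} into one argument. The hyperplane of $N$ that it uses comes from there, and the twisting by cocycles is familiar from \cite{KM,Alb}.

The real change concerns nonabelian $N$. Here \cite{LO24} finds algebraically independent invariants of low degree for each almost simple group, drawing on \cite{LO23}, on theorems about base sizes, and on computer calculations. We instead take one small algebraic integer, as Schmidt does \cite{Sch}, and count the possible vectors of its conjugates directly. Vectors that are congruent modulo one prime of $\Zbar$ occupy at most $n$ residue classes modulo each conjugate prime. For a large modulus this forces a polynomial relation between any few coordinates, and the relations limit the number of residues modulo the next prime. Five primes suffice, whatever the group.

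The tool is the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}, with several primes as in Salberger's work \cite{Sal}. Its use on all conjugates at once is in the spirit of Fekete \cite{Fek}. Ellenberg and Venkatesh suggested applying the method to count fields, and Chow and Dietmann \cite{CD} did so for even groups. Ben-Porath \cite{Ben} has recently counted polynomials with given Galois group through subvarieties of the quotient variety, using far deeper Diophantine input.

\section{Reduction to one minimal normal subgroup}\label{sec:setup}

Write $G_F$ for the absolute Galois group of $F$. We use two elementary facts throughout. A group of order at most $n$ is generated by at most $\log_2n$ elements, so it has at most $n^{\log_2n}$ subgroups and at most $n^{\log_2n}$ automorphisms. Also, since $\zeta_F(s)\le\zeta(s)^{[F:\Q]}$ for $s>1$,
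\begin{equation}\label{eq:ideals}
\#\{\mathfrak a\subseteq\mathcal O_F:0<\Nm\mathfrak a\le Y\}\le\zeta(s)^{[F:\Q]}Y^s.
\end{equation}

Let $D\ge1$, and let $\Sigma$ be a finite set of prime ideals of $k$ with $\Nm\Sigma:=\prod_{\fp\in\Sigma}\Nm\fp\le D^2$. For any finite group $G$, let $\cN(G)$ count the $K\in\cF_k(D^{|G|};G)$ that are unramified over $k$ at all finite primes outside $\Sigma$. Every intermediate field $F$ of such an extension satisfies
\begin{equation}\label{eq:disc}
|\Disc F|\le D^{[F:k]}.
\end{equation}
In particular, if $N\trianglelefteq G$ then $K^N$ is counted by $\cN(G/N)$.

A prime that ramifies in a Galois extension of degree $n$ has exponent at least $n/2$ in the relative discriminant. So for $n=|G|$ and $D=X^{1/n}$, the ramified primes of any $K\in\cF_k(X;G)$ form a set $\Sigma$ as above. By \eqref{eq:ideals},
\begin{equation}\label{eq:sigma}
\#\cF_k(X;G)\le\zeta(s)^dD^{2s}\max_\Sigma\cN(G)\qquad(s>1).
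\end{equation}

Choose quotients $G=G_t,\dots,G_1,G_0=1$ with $G_{i-1}=G_i/N_i$ and $N_i$ minimal normal in $G_i$. Put $n_i=|G_i|$. Each $N_i$ is either elementary abelian or a power of a nonabelian simple group. Since $\cN(1)=1$, it is enough to bound $\cN(G_i)$ by a multiple of $\cN(G_{i-1})$. We call the multiplier the \emph{cost} of step $i$.

\section{Abelian minimal normal subgroups}

\begin{proposition}\label{prop:ab}
Let $G$ have order $n$ and a minimal normal subgroup $N\simeq\mathbb F_p^r$. There is a positive integer $f$ with $f^2\le n-|G/N|$, equal to $1$ if $N$ is central, such that
\[
\cN(G)\le n^{\log_2n}(n^{4d}D^3)^f\,\cN(G/N)
\qquad\text{and}\qquad
\cN(G)\ll_{d,n,\epsilon}D^{f/2+\epsilon}\,\cN(G/N).
\]
If $f=1$, then also $\cN(G)\ll_{k,n,\epsilon}D^\epsilon\,\cN(G/N)$.
\end{proposition}

\begin{proof}
Choose a nonzero linear form $\lambda\colon N\to\mathbb F_p$. Let $H$ be its stabilizer under conjugation by $G$, and put $f=[G:H]$. There are $|N|-1$ nonzero forms and $H\supseteq N$, so $f^2\le(|N|-1)|G/N|=n-|G/N|$.

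Represent each field $K$ counted by $\cN(G)$ by a surjection $\rho\colon G_k\to G$. There are at most $n^{\log_2n}\cN(G/N)$ possibilities for $\rho\bmod N$. Fix one that occurs, with one of its lifts $\rho_0$. This fixes $L=K^N$ and $F=K^H$. For any other such lift $\rho$, the map $z(\sigma)=\rho(\sigma)\rho_0(\sigma)^{-1}$ takes values in $N$ and satisfies
\[
z(\sigma\tau)=z(\sigma)\cdot\rho_0(\sigma)z(\tau)\rho_0(\sigma)^{-1}.
\]
Hence $\psi=\lambda\circ z$ is a homomorphism on $G_F$, unramified at the finite primes not above $\Sigma$. On $G_L$ we have $\lambda\circ\rho=\psi+\lambda\circ\rho_0$, so $\psi$ determines $K^{\ker\lambda}$. By the minimality of $N$, this field has normal closure $K$. It therefore suffices to count the $\psi$.

By class field theory, their number is at most
\[
|\mathrm{Cl}(F)|\cdot2^{df}\prod_{\fP\text{ above }\Sigma}|\mathrm{Hom}(\mathcal O_{F_\fP}^\times,\mathbb F_p)|.
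\]
The factor at $\fP$ is at most $p^{1+[F_\fP:\Q_p]}$ if $\fP\mid p$, and is $\gcd(p,\Nm\fP-1)$ otherwise. So the number is at most
\[
|\mathrm{Cl}(F)|\,p^{3df}\,\Pi^f,\qquad\text{where }\Pi=\prod_{\fp\in\Sigma}\min\{p,\Nm\fp\}.
\]
Clearly $\Pi\le D^2$. Also $\Pi\ll_{d,p,\epsilon}D^\epsilon$, because $p\le\Nm\fp^{\epsilon/2}$ for all but $O_{d,p,\epsilon}(1)$ primes $\fp$. Every ideal class of $F$ contains an integral ideal of norm at most $|\Disc F|^{1/2}$, so \eqref{eq:ideals} and \eqref{eq:disc} give $|\mathrm{Cl}(F)|\le\zeta(s)^{df}D^{fs/2}$. Take $s=2$ for the first claim and $s$ near $1$ for the second. If $f=1$ then $F=k$, which gives the third.
\end{proof}

\section{Nonabelian minimal normal subgroups}

Throughout this section, $Z=2dn^2$.

\begin{proposition}\label{prop:nonab}
Let $G$ have order $n$ and a nonabelian minimal normal subgroup $N$. Let $H$ be any subgroup not containing $N$, and put $\mu=\max\{[G:H],0.87\sqrt n\}$. Then
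\[
\cN(G)\le(Z^{17d}D^3)^\mu\,\cN(G/N).
\]
\end{proposition}

\subsection{Counting vectors of conjugates}

Let $n\ge60$ and $m\le n$, and let $\Gamma\le S_m$ have order at most $n$. Let $B\ge1$, and let $A\le B^{5d}$ be a positive integer. Define $\cP$ to be the set of $x\in\Zbar^m$ such that
\begin{enumerate}
\item $\sigma x\in\Gamma x$ for every $\sigma\in G_k$, where $\Gamma$ permutes the coordinates;
\item all conjugates over $\Q$ of all $x_i$ have absolute value at most $B$;
\item every prime that ramifies in $k(x)/\Q$ divides $A$.
\end{enumerate}

\begin{theorem}\label{thm:points}
With $\mu=\max\{m,0.87\sqrt n\}$, we have $\#\cP\le Z^{17d\mu}B^{4.8d\mu}$.
\end{theorem}

Above each prime $\fp$ of $k$, fix a maximal ideal $\tilde\fp$ of $\Zbar$. For a squarefree integer $Q$ prime to $A$, say that $x,y\in\cP$ are in the same \emph{class modulo $Q$} if $x\equiv y\pmod{\tilde\fp}$ for every $\fp\mid Q$. Call $S\subseteq\cP$ \emph{$\delta$-thin} if, for each set of $\delta+1$ coordinates, some nonzero polynomial over $\overline{\Q}$ in those coordinates, of degree less than $401n$, vanishes on $S$. This is vacuous for $\delta\ge m$. Finally put
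\[
\eta=1/400,\qquad R=(4B)^{1+\eta},\qquad J=\lceil\log_2n\rceil\ge6.
\]
The next two lemmas say that classes are thin, and that thin sets meet few classes.

\begin{lemma}\label{lem:det}
If $3\le j\le J$ and $Q\ge R^{n^{1/j}}$, then each class $S$ modulo $Q$ is $(j-1)$-thin.
\end{lemma}

\begin{proof}
First, $S$ has at most $n$ residues modulo \emph{any} maximal ideal $\fP$ of $\Zbar$ containing $Q$. Indeed, some $\sigma\in G_k$ carries $\fP$ to one of the $\tilde\fp$. We have $\sigma S\subseteq\Gamma S$, and $\Gamma S$ has at most $|\Gamma|$ residues modulo $\tilde\fp$.

Put $T=400(j+1)$, define $E$ by $E+j=\lceil n^{1/j}(T+j)\rceil$, and let $M=\binom{E+j}{j}$. Then
\begin{equation}\label{eq:ET}
M\ge\Big(\frac{E+j}{T+j}\Big)^j\binom{T+j}{j}\ge n\binom{T+j}{j},
\qquad E+j<(1+\eta)n^{1/j}T\le401n,
\end{equation}
where the last step uses $j+1\le n^{2/3}$.

Project $S$ to any $j$ coordinates. Choose any $M$ points of the projection, and let $\Delta$ be the determinant whose rows list the values at these points of the $M$ monomials of degree at most $E$. It suffices to show that $\Delta$ always vanishes, for then these monomials are linearly dependent on $S$. Their average degree is $\kappa E$, where $\kappa=j/(j+1)$. So every conjugate of $\Delta$ has absolute value at most $M!\,B^{\kappa EM}$.

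The chosen points lie in a number field in which the primes dividing $Q$ are unramified. Let $\fP\mid Q$ be a prime of that field. From each of the at most $n$ residue classes modulo $\fP$ that they occupy, select one point $c$. By Taylor's formula, the row of a point $x\equiv c$ is
\[
\sum_{\beta\in\mathbb Z_{\ge0}^j}(x-c)^\beta v_{c,\beta},
\]
where the vectors $v_{c,\beta}$ are integral and independent of $x$. Expand $\Delta$ multilinearly. In a nonzero term, the $M$ rows use distinct pairs $(c,\beta)$, so at least $M-n\binom{t+j}{j}$ of them have $|\beta|>t$. Summing over $0\le t<T$ and using \eqref{eq:ET}, we get
\[
\operatorname{ord}_\fP\Delta\ge TM-\frac{nT}{j+1}\binom{T+j}{j}\ge\kappa TM.
\]
If $\Delta\ne0$, taking norms gives $Q^{\kappa TM}\le M!\,B^{\kappa EM}$. Since $\kappa\ge\frac12$ and $M\le2^{E+j}$, it follows that
\[
Q^T\le M^2B^E\le(4B)^{E+j}<R^{n^{1/j}T},
\]
contrary to hypothesis.
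\end{proof}

\begin{lemma}\label{lem:split}
A $\delta$-thin set $S$ meets at most $\big(n(401n)^mp^\delta\big)^d$ classes modulo a prime $p\nmid A$.
\end{lemma}

\begin{proof}
Let $\fp\mid p$ have norm $q$, and put $e=401n-1$. It suffices to show that $S$ has at most $n(e+1)^mq^\delta$ residues modulo $\tilde\fp$. Apply condition (1) to a Frobenius element at $\tilde\fp$. It shows that each residue satisfies $x_i^q=x_{g(i)}$ for some $g\in\Gamma$ and all $i$. Fix $g$, and let $V\subset\overline{\mathbb F}_p^{\,m}$ be the finite set of residues belonging to it.

We count standard monomials. Order monomials by degree and then lexicographically. The functions on $V$ are spanned by the monomials not divisible by the leading monomial of any nonzero polynomial vanishing on $V$. The equations $x_i^q=x_{g(i)}$ force all exponents of such a monomial to be less than $q$. The relations defining thinness, scaled to be integral and nonzero modulo $\tilde\fp$, force at most $\delta$ of the exponents to be $\ge e$. Thus
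\[
|V|\le\sum_{a\le\min\{\delta,m\}}\binom maq^ae^{m-a}\le(e+1)^mq^\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
We subdivide $\cP$ modulo five primes in turn, with the following parameters.
\[
\begin{array}{c|ccccc}
i&1&2&3&4&5\\\hline
\delta_i&m&J-1&5&3&2\\
L_i&n^{1/J}&n^{1/6}&n^{1/4}&n^{1/3}&\mu
\end{array}
\]
Set $L_0=0$. Since $n\ge60$, we have $\mu\ge\max\{\log_2n,n^{1/3}\}$. So $\delta_i\le\mu$, and the $L_i$ are nondecreasing.

Put $y_i=4000dB^\eta R^{L_i-L_{i-1}}$. For $y\ge21$, the interval $(y,2y]$ contains more than $0.6\,y/\log y$ primes \cite[Corollary 3]{RS}. As $\log A\le5d\log B\le y_i/2$, at most $0.5\,y_i/\log y_i$ primes larger than $y_i$ divide $A$. We may therefore choose distinct primes $p_i\in(y_i,2y_i]$ not dividing $A$. Then $Q_i=p_1\cdots p_i\ge R^{L_i}$.

Each class modulo $Q_{i-1}$ is $\delta_i$-thin. This is vacuous for $i=1$, and is Lemma~\ref{lem:det} otherwise. By Lemma~\ref{lem:split} and the bound $n\le2^\mu$, such a class splits into at most
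\[
\big(n(401n)^m(2y_i)^{\delta_i}\big)^d\le\big(Z^{3\mu}B^{\eta\mu}R^{\delta_i(L_i-L_{i-1})}\big)^d
\]
classes modulo $Q_i$.

For two points in one class modulo $Q_5$, the polynomials $\prod_i(t-x_i)\in\mathcal O_k[t]$ are congruent modulo $Q_5$. In every complex embedding their coefficients differ by at most $(2B)^m<Q_5$, so they are equal. Each class modulo $Q_5$ thus has at most $m!\le Z^\mu$ points, and
\begin{equation}\label{eq:P}
\#\cP\le\big(Z^{16\mu}B^{5\eta\mu}R^\Lambda\big)^d,\qquad\Lambda=\sum_{i=1}^5\delta_i(L_i-L_{i-1}).
\end{equation}
Using $m\le\mu$, $J-1\le\mu$ and $L_1\le2$, we find
\begin{align*}
\Lambda&\le(\mu-J+1)L_1+(J-6)L_2+2L_3+L_4+2\mu\\
&\le4\mu+(J-6)(L_2-2)+2(L_3-2)+(L_4-6).
\end{align*}
Here $0\le J-6\le6\log_2L_2-5\le2L_2$. Moreover $t-2\le t^2/8$ and $t-6\le t^{3/2}/6$ for all $t>0$. The last three terms are therefore at most $\sqrt n/4$, $\sqrt n/4$ and $\sqrt n/6$, and so
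\[
\Lambda\le4\mu+\tfrac23\sqrt n\le4.77\mu.
\]
Since $4.77(1+\eta)+5\eta<4.8$ and $4^{4.8}<Z$, the theorem follows from \eqref{eq:P}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nonab}}

Let $m=[G:H]$, and let $\Gamma\le S_m$ be the image of $G$ acting on $G/H$. For $K$ counted by $\cN(G)$, put $F=K^H$ and $F_0=K^{HN}$. Since $N$ is perfect and $S_4$ is solvable, $[F:F_0]=[N:N\cap H]\ge5$.

Consider the $dm$ successive minima of $\mathcal O_F$ with respect to the largest archimedean absolute value. Each is at least $1$. By Minkowski's second theorem and \eqref{eq:disc}, their product is at most $|\Disc F|^{1/2}\le D^{m/2}$. Among $dm$ independent vectors attaining them, at least $\frac45dm$ lie outside $F_0$. So some $\alpha\in\mathcal O_F\setminus F_0$ has all its conjugates bounded by $B=D^{5/(8d)}$.

Take $A=|\Disc k|\cdot\Nm\Sigma\le D^3\le B^{5d}$. Then $x=(g\alpha)_{gH\in G/H}$ lies in $\cP$. The normal subgroup $\mathrm{Gal}(K/k(x))$ does not contain $N$, because $\alpha\notin F_0$. It therefore meets $N$ trivially, which means that $K=K^N(x)$. Hence $\cN(G)\le\#\cP\cdot\cN(G/N)$. As $B^{4.8d}=D^3$, Theorem~\ref{thm:points} finishes the proof.\qed

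\subsection{A subgroup of small index}

The next lemma is a variant of a theorem of Lev \cite{Lev}. For almost simple groups it is checked, partly by computer, in \cite[\S4.2]{LO24}. The proof below treats all groups of Lie type together.

\begin{lemma}\label{lem:index}
If $N$ is a nonabelian minimal normal subgroup of $G$, then some subgroup $H\not\supseteq N$ has index at most $0.87\sqrt{|G|}$.
\end{lemma}

\begin{proof}
Write $N=T^r$ with $T$ simple. We claim that $T$ has a maximal subgroup $M$ with
\begin{equation}\label{eq:M}
|M|\ge1.325\,s\,[T:M],
\end{equation}
where $s$ is the number of $T$-conjugacy classes in the $\Aut(T)$-orbit of $M$. Granting this, place $M$ in the first factor of $N$ and let $H=N_G(M)$, which does not contain $N$. The $G$-conjugates of $M$ form $b\le rs$ classes under $N$, each of size $[T:M]$. The group $G/N$ permutes these classes transitively, so $|G|\ge b|T|^r$. Hence
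\[
\frac{[G:H]^2}{|G|}\le\frac{rs[T:M]^2}{|T|^r}\le\frac{s[T:M]}{|M|}<0.87^2.
\]

We prove \eqref{eq:M} using the classification. For $T=A_a$, take $M=A_{a-1}$. Here $s=1$, except that $s=2$ for $a=6$.

If $T$ is sporadic or the Tits group, take a maximal subgroup $M$ of largest order, as listed in \cite{ATLAS}. Then $s\le|\mathrm{Out}(T)|\le2$, and $|M|\ge3[T:M]$ except for $J_1$ and $J_3$. For these two groups $s=1$, and $|M|/[T:M]$ equals $660/266$ and $8160/6156>1.325$, respectively.

Otherwise $T$ is of Lie type, with Weyl group $W$ of rank $\ell$ and Borel subgroup $\mathbf B=N_T(U)$, where $U$ is a Sylow subgroup in the defining characteristic. We use the following standard facts \cite{Car}. The numbers $q_w=|\mathbf Bw\mathbf B|/|\mathbf B|$ multiply when lengths add. They satisfy $q_w\ge2^{l(w)}$, and $q_{w_0}=|U|$ for the longest element $w_0$. For a finite Coxeter group of rank $\ell\ge1$, one has $\sum_wt^{l(w)}=\prod_{i=1}^\ell(1+t+\dots+t^{d_i-1})$ with $2=d_1\le\dots\le d_\ell$. So for any maximal parabolic subgroup $M\supseteq\mathbf B$,
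\[
[T:\mathbf B]=|U|\sum_{w\in W}q_w^{-1}\le\tfrac32\cdot2^{\ell-1}|U|,
\qquad[M:\mathbf B]\ge3^{\ell-1}.
\]
It follows that
\[
\frac{|M|}{[T:M]}=\frac{|\mathbf B|\,[M:\mathbf B]^2}{[T:\mathbf B]}\ge\frac23\,[\mathbf B:U]\Big(\frac92\Big)^{\ell-1}\ge\frac43\,\ell.
\]
For $\ell=1$, the last step uses $\mathbf B\ne U$, which holds because a sharply $2$-transitive group is not nonabelian simple. Automorphisms permute the Sylow normalizers, and hence the $\ell$ classes of maximal parabolic subgroups. Thus $s\le\ell$, and \eqref{eq:M} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

In the notation of \S\ref{sec:setup}, put $u_i=\sqrt{n_i}-\sqrt{n_{i-1}}$, so that $\sum u_i=\sqrt n-1$.

If $N_i$ is nonabelian, then $u_i\ge(1-60^{-1/2})\sqrt{n_i}>0.87\sqrt{n_i}$. By Proposition~\ref{prop:nonab} and Lemma~\ref{lem:index}, step $i$ costs at most $(Z^{17d}D^3)^{u_i}$.

If $N_i$ is abelian, let $f_i$ be the integer from Proposition~\ref{prop:ab}. For $|N_i|\ge3$ we have $f_i^2\le u_i(\sqrt{n_i}+\sqrt{n_{i-1}})\le4u_i^2$. For $|N_i|=2$ we have $f_i=1$. So $f_i\le2u_i$ unless $n_i=2$, in which case $f_i\le2u_i+\frac13$. In all cases $f_i\le3u_i$ and $\log_2n_i\le4u_i$. Step $i$ therefore costs at most $(Z^{17d}D^6)^{u_i}$, with one extra factor $D$ if $n_i=2$. It also costs $O_{d,n}(D^{3u_i})$.

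Multiply the costs, and apply \eqref{eq:sigma} with $s=2$ and with $s=\frac32$. This gives
\[
\#\cF_k(X;G)\le2^dD^5(Z^{17d}D^6)^{\sqrt n-1}
\qquad\text{and}\qquad
\#\cF_k(X;G)\ll_{d,n}D^3D^{3(\sqrt n-1)}.
\]
Since $D^{\sqrt n}=X^{1/\sqrt n}$, both claims follow.\qed

\section{The proof of Theorem~\ref{thm:main}}

\subsection{Groups of bounded order}

We first treat one group at a time, without using Lemma~\ref{lem:index}.

\begin{lemma}\label{lem:fixed}
If $|G|\ge5$ and $G\not\simeq S_3$, then $\#\cF_k(X;G)\ll_{k,G}X^{0.48}$. Also $\#\cF_k(X;S_3)\ll_{k,\epsilon}X^{1/2+\epsilon}$.
\end{lemma}

\begin{proof}
If step $i$ costs $O_{k,G,\epsilon}(D^{c_i+\epsilon})$, then \eqref{eq:sigma} gives $\#\cF_k(X;G)\ll X^{\theta+\epsilon}$ with $\theta=(2+\sum c_i)/n$.

For abelian $N_i$, we may take $c_i=0$ if $f_i=1$, and $c_i=f_i/2$ otherwise. In both cases $c_i\le f_i^2/4\le(n_i-n_{i-1})/4$. A nonabelian $N_i$ has a proper subgroup of order at least $7$. Indeed, a Sylow subgroup will do unless $|N_i|$ divides $60$, and then $N_i\simeq A_5\supset A_4$. So Proposition~\ref{prop:nonab} allows $c_i=3n_i/7\le0.44(n_i-n_{i-1})$.

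If $G$ is abelian, then $\theta=2/n\le0.4$. If $G$ is nonabelian and solvable, then $c_1=0$ and $\theta\le\frac14+\frac3{2n}$. This is $\frac12$ for $n=6$ and less than $0.44$ for $n\ge8$. In the remaining case $n\ge60$, and $\theta\le0.44+\frac2{60}<0.48$.
\end{proof}

\subsection{Summing over all groups}

We have $\#\cF_k(X)=\sum_Gw(G)\,\#\cF_k(X;G)$. Here $w(G)=1$ for the Galois family, and $w(G)$ is the number of core-free subgroups of $G$ for the other family. In both cases $w(G)\le n^{\log_2n}=e^{o(n)}$ for $n=|G|$, and $w(G)=1$ for abelian $G$.

For all sufficiently large $n$,
\begin{equation}\label{eq:tail}
\sum_{|G|=n}\#\cF_k(X;G)\le e^{o(n)}X^{1/3}.
\end{equation}
This follows from Theorem~\ref{thm:bound} and Holt's bound $\exp(O((\log n)^3))$ for the number of groups of order $n$ \cite{Holt}. It also follows, without the classification, from Theorem~\ref{thm:nocfsg}, which is proved in \S\ref{sec:nocfsg}. By Minkowski's discriminant bound, only orders $n\ll\log2X$ occur. So the large groups contribute $O_{d,\epsilon}(X^{1/3+\epsilon})$ in total. Applying Lemma~\ref{lem:fixed} to the finitely many remaining groups, we obtain
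\begin{equation}\label{eq:reduce}
\#\cF_k(X)=\sum_{2\le|G|\le4}\#\cF_k(X;G)+O\big(\#\cF_k(X;S_3)\big)+O_k(X^{0.48}).
\end{equation}

It remains to insert the known counts for these five groups.
\begin{itemize}
\item For $d\ge2$, the count $\#\cF_k(X;C_2)$ is given by the right side of \eqref{eq:main}. The main term is due to Datskovsky and Wright \cite{DW}, and the error term to McGown and Tucker \cite[Theorem 2]{MT}.

\item Walfisz \cite{Wal} proved that the number $\mathrm{sf}(X)$ of squarefree positive integers up to $X$ is $6X/\pi^2$, with an error of the shape in \eqref{eq:mainQ}. The odd ones number $q(X)=\sum_{i\ge0}(-1)^i\mathrm{sf}(X/2^i)$. Listing fundamental discriminants gives $\#\cF_\Q(X;C_2)=q(X)+q(X/4)+2q(X/8)-1$. This is again $6X/\pi^2$ with an error of that shape.

\item For $G=C_3$, $C_4$ and $C_2\times C_2$, one has $\#\cF_k(X;G)=X^{1/2}P_{k,G}(\log X)+O_k(X^{1/2-\gamma})$ for some $\gamma>0$ and computable polynomials $P_{k,G}$ \cite[Theorem 1.7]{FLN}. For $k=\Q$, their degrees are $0$, $0$ and $2$.

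\item Bhargava and Wood \cite{BW} proved that $\#\cF_\Q(X;S_3)\ll X^{1/3}$. For $k\ne\Q$, the bound in Lemma~\ref{lem:fixed} is enough.
\end{itemize}
Substituting into \eqref{eq:reduce} gives \eqref{eq:main} and \eqref{eq:mainQ}, with $P_2$ the sum of the three polynomials $P_{\Q,G}$.\qed

\section{Removing the classification of finite simple groups}\label{sec:nocfsg}

Proposition~\ref{prop:nonab} applies to any subgroup $H\not\supseteq N$, so the following weak replacement for Lemma~\ref{lem:index} suffices.

\begin{lemma}\label{lem:weak}
Let $\Gamma$ be a group of order $\nu$ with a nonabelian minimal normal subgroup $N$ whose centralizer is trivial. Let $h$ be the largest order of a subgroup not containing $N$. Then $h\gg(\log\nu)^{3/2}$, and $\Gamma$ is generated by at most $2\log_2h+1$ elements.
\end{lemma}

\begin{proof}
A subgroup of prime order $p$ is not normalized by $N$, since the perfect group $N$ would then centralize it. So it has at least $\nu/h$ conjugates, and these contain at least $(p-1)\nu/h$ elements of order $p$. Thus $\sum_{p\mid\nu}(p-1)\le h$, and $\nu$ has at most $\sqrt{2h}$ distinct prime factors. Each Sylow subgroup has order at most $h$. Hence $\log\nu\le\sqrt{2h}\log h\ll h^{2/3}$.

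The group $N$ is generated by a maximal subgroup, of order at most $h$, and one more element. If $P$ is a nontrivial Sylow subgroup of $N$, then $N_\Gamma(P)$ does not contain $N$, and it maps onto $\Gamma/N$ by the Frattini argument. So $|\Gamma/N|\le h$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocfsg}]
Let $|G|=n$. At each nonabelian step, apply Lemma~\ref{lem:weak} to $G_i/C_{G_i}(N_i)$. This gives a subgroup of $G_i$ that does not contain $N_i$ and has index $O(n_i(\log n_i)^{-3/2})$. At each abelian step, $f_i\le\sqrt{n_i}$. The $n_i$ grow at least geometrically, so Propositions~\ref{prop:ab} and~\ref{prop:nonab} and \eqref{eq:sigma} give
\[
\#\cF_k(X;G)\le\big((2dn^2)^dD\big)^{O(n(\log n)^{-3/2})}=e^{o(n)}X^{O((\log n)^{-3/2})}.
\]

It remains to show that the number $g(n)$ of groups of order $n$ is $e^{o(n)}$. We argue along standard lines (compare \cite{Neu}). Fix a group $G'$, and count the groups $G$ of order $n$ having a minimal normal subgroup $N$ with $G/N\simeq G'$.

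Suppose that $N\simeq\mathbb F_p^r$. There are $\exp(O((\log n)^3))$ actions of $G'$ on $N$. For each action, $H^2(G',N)$ injects into $H^2(P,N)$, where $P$ is a Sylow $p$-subgroup of $G'$, say of order $p^a$. The group $P$ has a power-commutator presentation with at most $a^2$ relators. An extension of $P$ by $N$ is determined by the values of these relators on lifts of the generators, so $|H^2(P,N)|\le|N|^{a^2}$. This gives $\exp(O((\log n)^3))$ groups $G$ in all.

Suppose that $N$ is nonabelian, and let $\Gamma=G/C_G(N)$, with $\nu\le n$ and $h$ as in Lemma~\ref{lem:weak}. Let $\Gamma$ act on the cosets of a subgroup of order $h$ not containing $N$. The kernel meets $N$ trivially, so it centralizes $N$ and is trivial. Thus $\Gamma$ is generated by $O(\log h)$ permutations of $\nu/h$ points. Since
\[
\frac{\nu\log\nu\log h}{h}\ll\frac{\nu\log\log\nu}{\sqrt{\log\nu}},
\]
summing over $\nu$ and $h$ leaves $e^{o(n)}$ possibilities for $\Gamma$. Finally, $G$ embeds in $G'\times\Gamma$, which has $\exp(O((\log n)^2))$ subgroups.

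We conclude that $g(n)\le e^{o(n)}\sum_{n'\le n/2}g(n')$. By induction, $g(n)\ll_\epsilon e^{\epsilon n}$ for every $\epsilon>0$.
\end{proof}

\end{document}
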